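\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\sqrt{-1}\partial_{\mathrm{B}}\overline{\partial}_{\mathrm{B}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Transverse equations with rough right-hand sides]{Transverse Fully Nonlinear Equations on Sasakian Manifolds with Rough Right-Hand Sides}
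\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity of the right-hand side is needed in the $C^{2,\alpha}$ estimate for concave transverse equations with a $\mathcal C$-subsolution. If the least ellipticity decays no faster than $|\lambda|^{-1-p}$, then every H\"older exponent above $2p/(p+1)$ suffices, and so does this exponent itself when $p\geq1$. Examples show that it cannot be lowered. For the $J$-equation and the Hessian quotient equations, Lipschitz data suffice and H\"older data do not. For the Hessian equations and their $(n-1)$ analogues, H\"older data suffice, and Dini data give a bound for the real Hessian. The estimates hold on all compact transversely Hermitian foliations, and in particular on compact Hermitian manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Reeb foliation of a Sasakian manifold carries a transverse K\"ahler structure, and many problems of Sasakian geometry are elliptic equations for functions that are constant along its leaves \cite{BG}. The model is the transverse Calabi--Yau theorem of El Kacimi-Alaoui \cite{ElK}. Feng and Zheng \cite[Theorem 1.1]{FZ} proved a $C^{2,\alpha}$ estimate for a large class of such equations, extending the work of Sz\'ekelyhidi \cite{Sz} on Hermitian manifolds. Both proofs differentiate the equation twice, so their constants depend on the $C^2$ norm of the right-hand side. In this paper we find the H\"older norm that can replace it.

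Let $(M,\phi,\xi,\eta,g)$ be a compact connected Sasakian manifold of dimension $2n+1$, $n\ge2$, with transverse K\"ahler form $\omega_\dag=\frac12\mathrm d\eta$. Fix a smooth basic real $(1,1)$ form $\beta_\dag$. For a basic function $u$, let $A_u$ be the Hermitian endomorphism defined by $\beta_\dag+\ddb u$ and $\omega_\dag$, and let $\lambda(A_u)$ be its eigenvalues. We study the equation
\begin{equation}\label{eq}
F(A_u):=f(\lambda(A_u))=\psi,\qquad \lambda(A_u)\in\Gamma,
\end{equation}
where $\psi$ is basic. Here $\Gamma\subsetneq\R^n$ is an open convex symmetric cone containing the positive orthant $\Gamma_n$, and $f$ is smooth and symmetric on $\Gamma$. As in \cite{FZ,Sz}, we assume that
\begin{enumerate}
\item $f$ is concave and $f_i:=\partial f/\partial\lambda_i>0$;
\item $\psi$ takes values in a compact interval $I\subset(\sup_{\partial\Gamma}f,\sup_\Gamma f)$, where $\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at points of $\partial\Gamma$;
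\item $\lim_{t\to\infty}f(t\lambda)=\sup_\Gamma f$ for every $\lambda\in\Gamma$.
\end{enumerate}
We write $\one=(1,\dots,1)$, and $\mathbf e_i$ for the standard basis of $\R^n$.

\begin{defn}\label{defsub}
Let $0<\delta\le1$ and $R>0$. A smooth basic function $\underline u$ is a \emph{$(\delta,R)$-subsolution} of \eqref{eq} if, at every point and for every $i$, the vector $\lambda(A_{\underline u})-\delta\one+R\mathbf e_i$ lies in $\Gamma$ and the value of $f$ there is at least $\psi$.
\end{defn}

Every transverse $\mathcal C$-subsolution in the sense of \cite{FZ} is a $(\delta,R)$-subsolution for some $\delta$ and $R$ (Lemma \ref{lemsub}). We measure the degeneration of the equation by
\[
\mu(t):=\inf\{f_i(\lambda):\ 1\le i\le n,\ f(\lambda)\in I,\ |\lambda|\le t\}>0 .
\]
For $0\le p<\infty$ we consider the condition
\begin{equation}\tag{$E_p$}
\mu(t)\ge c\,t^{-1-p}\quad\text{for some $c>0$ and all }t\ge1,
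\end{equation}
and $(E_\infty)$ is the empty condition. Put
\[
\gamma_p:=\frac{2p}{p+1},\qquad \gamma_\infty:=2 .
\]
Let $\|\psi\|_\gamma$ denote the $C^{0,\gamma}$ norm if $0<\gamma\le1$, and the $C^{1,\gamma-1}$ norm if $1<\gamma\le2$. Thus $\|\psi\|_1$ is the Lipschitz norm.

\begin{thm}\label{main}
Assume $(E_p)$ for some $p\in[0,\infty]$. Let $0<\gamma\le2$ satisfy
\[
\gamma>\gamma_p\quad\text{if }p<1,\qquad\qquad \gamma\ge\gamma_p\quad\text{if }p\ge1 .
\]
Let $\alpha=\gamma$ if $\gamma<1$, and let $\alpha\in(0,1)$ be arbitrary otherwise. If $u$ is a smooth basic solution of \eqref{eq} with $\sup_Mu=0$, and $\underline u$ is a $(\delta,R)$-subsolution, then
\[
\|u\|_{C^{2,\alpha}(M,g)}\le C .
\]
The constant depends only on the Sasakian structure, $\beta_\dag,f,I,\underline u,\delta,R,\gamma,\alpha$ and an upper bound for $\|\psi\|_\gamma$.

If $p=0$, then $\|u\|_{C^2(M,g)}\le C$, where the bound for $\|\psi\|_\gamma$ is replaced by a concave modulus of continuity $\varpi$ of $\psi$ with $\int_0^1\varpi(s)\,\mathrm ds/s<\infty$.
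\end{thm}

The case $p=\infty$ is the theorem of Feng and Zheng. Even in that case Theorem \ref{thm2} below allows some unbounded second derivatives of $\psi$. The exponent $\gamma_p$ is optimal.

\begin{thm}\label{sharp}
Let $n\ge2$. Suppose either that $0<p<\infty$ and $f=-\sum_i\lambda_i^{-p}$ on $\Gamma_n$, or that $p=1$ and $f=\log(\sigma_k/\sigma_l)$ on $\Gamma_k$ with $1\le l<k\le n$. These functions satisfy $(E_p)$. For every $0<\gamma<\gamma_p$ there are a compact Sasakian manifold of dimension $2n+1$ and smooth basic solutions of $F(A_{u_j})=\psi_j$, with $\beta_\dag=\omega_\dag$, such that
\begin{enumerate}
\item[(i)] the $\psi_j$ take values in a fixed interval $I$ as in $(2)$, and $\|\psi_j\|_\gamma$ is bounded;
\item[(ii)] $\underline u=0$ is a $(\delta,R)$-subsolution with $\delta,R$ independent of $j$;
\item[(iii)] $\sup_M\tr A_{u_j}\to\infty$.
\end{enumerate}
\end{thm}

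Here $\sigma_k$ is the $k$-th elementary symmetric polynomial and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We do not settle the endpoint $\gamma=\gamma_p$ for $0<p<1$.

Estimates with rough data on compact complex manifolds have been known for special operators. For the Monge--Amp\`ere equation on K\"ahler manifolds, Chen and He \cite{CH} treated densities in $W^{1,q}$, $q>2n$. Chen and Cheng \cite{ChC} asked whether a $C^\alpha$ density gives a $C^{2,\alpha}$ estimate, and Li, Wang and Zheng \cite{LWZ} recently proved that it does. Xu \cite{Xu} extended this to the $k$-Hessian equation, and Jin, Liu and Zhang \cite{JLZ} to the $k$-Hessian equation on Hermitian manifolds. These three papers use an auxiliary parabolic equation. Their estimates are the case $f=\log\sigma_k$, $p=0$ of Theorem \ref{main}, in the form given in Section \ref{sec7}. For general $f$, Guo and Song \cite{GS2} proved stability and gradient estimates, and the real Hessian was estimated for smooth data in \cite{CHZ}, following \cite{CTW}. To our knowledge, Theorem \ref{main} for general $f$, its Dini version, and Theorem \ref{sharp} are new already on K\"ahler manifolds.

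We give two applications. A smooth basic real $(1,1)$ form $\omega_h$ is called $k$-positive if its eigenvalues lie in $\Gamma_k$, and we use the same word for continuous forms. We write $\Delta_{\mathrm B}u=\tr_{\omega_\dag}\ddb u$.

\begin{cor}\label{corA}
Let $\omega_h$ be smooth and $k$-positive, $1\le k\le n$, and let $\Omega_u$ be either of the forms
\[
\omega_h+\ddb u,\qquad \omega_h+\tfrac1{n-1}\big[(\Delta_{\mathrm B}u)\omega_\dag-\ddb u\big].
\]
For every basic $\psi\in C^\alpha(M)$, $0<\alpha<1$, there is a unique pair $(u,b)$, with $u\in C^{2,\alpha}(M)$ basic, $\sup_Mu=0$ and $b\in\R$, such that $\Omega_u$ is $k$-positive and
\[
\Omega_u^k\wedge\omega_\dag^{n-k}\wedge\eta=e^{\psi+b}\,\omega_\dag^n\wedge\eta .
\]
\end{cor}

For smooth $\psi$ these are \cite[Corollaries 1.2 and 1.4]{FZ}. The first choice of $\Omega_u$ gives the transverse version of \cite{JLZ}. The second, with $k=n$, is the equation of Tosatti and Weinkove \cite{TW} for $(n-1)$-plurisubharmonic functions.

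\begin{cor}\label{corB}
Let $\omega_h$ be smooth and $k$-positive, $1\le l<k\le n$, and let $\psi$ be a basic Lipschitz function. Suppose that
\[
\omega_h^k\wedge\omega_\dag^{n-k}\le e^\psi\omega_h^l\wedge\omega_\dag^{n-l},\qquad
k\,\omega_h^{k-1}\wedge\omega_\dag^{n-k}-l\,e^\psi\omega_h^{l-1}\wedge\omega_\dag^{n-l}>0
\]
as transverse forms. Then there is a unique pair $(u,b)$, with $u$ basic and of class $C^{2,\alpha}$ for all $\alpha<1$, $\sup_Mu=0$ and $b\in\R$, such that $\Omega_u=\omega_h+\ddb u$ is $k$-positive and
\[
\Omega_u^k\wedge\omega_\dag^{n-k}\wedge\eta=e^{\psi+b}\,\Omega_u^l\wedge\omega_\dag^{n-l}\wedge\eta .
\]
\end{cor}

The case $k=n$, $l=n-1$ is the transverse $J$-equation. For smooth data on Hermitian manifolds, solvability under hypotheses of this kind is studied in \cite{Sun,Sz,GS1}. By Theorem \ref{sharp}, the estimates of \cite{LWZ,Xu,JLZ} are false for these equations.

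Our second order estimate does not differentiate the equation. We apply the maximum principle to a divided difference of $u$ at three points of a parabola. Three-point arguments go back to the semiconcavity estimates of Ishii and Lions \cite{IL}. Hung, Liu and Trudinger \cite{HLT} recently used a three-point maximum principle to prove interior estimates for the real Monge--Amp\`ere and quadratic Hessian equations with Dini data. We use two kinds of variation. The first moves the three points by unitary maps, which preserve $F$. It replaces the third order computation of \cite{HMW,Sz}, and produces a good term from the subsolution that wins at large scales. The second slides the points along the parabola, and produces a good term from the ellipticity that wins at small scales. The exponent $\gamma_p$ is the least one for which the two ranges of scales meet.

Section \ref{sec2} fixes the notation and proves some elementary lemmas. The zero, second and first order estimates are in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, and the last of these completes the proof of Theorem \ref{main}. Section \ref{sec6} contains the proofs of the corollaries and of Theorem \ref{sharp}. Section \ref{sec7} treats general foliations.

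\section{Preliminaries}\label{sec2}

\subsection{Transverse Charts}\label{charts}
There are finitely many submersions $\pi$ from open subsets of $M$ onto the ball $B_4\subset\C^n$, whose fibres are connected pieces of leaves, such that the sets $\pi^{-1}(B_1)$ cover $M$ (see \cite{BG} or \cite[Section 2]{FZ}). Basic functions and forms descend to $B_4$, and the fixed smooth data have bounded derivatives there. The transition maps are locally biholomorphic isometries of the transverse metric. From now on $g$ denotes this metric in a chart. We write $\nabla$ for its Levi-Civita connection and $D$ for Euclidean derivatives, so that $\nabla^2u=D^2u+O(|Du|)$. The K\"ahler condition will not be used in Sections \ref{sec2}--\ref{sec5}.

We identify $\C^n$ with $(\R^{2n},J)$. For a real symmetric matrix $S$, the matrix $S^J=\frac12(S+J^TSJ)$ is Hermitian. Put $\mathbb F(S)=f(\lambda(S^J))$. This function is concave. Its derivative $G$ is positive definite, commutes with $J$, and has the eigenvalues $f_i/2$, each twice. We write
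\[
\langle G,S\rangle=\tr(GS),\qquad \cF=\tr G=\sum_if_i,\qquad f_{\min}=\min_if_i .
\]
Let $\chi=\beta_\dag(\cdot,J\cdot)$. At any point of a chart, \eqref{eq} says that
\begin{equation}\label{frame}
\mathbb F\big(\Theta^T(\chi+D^2u)\Theta\big)=\psi\quad\text{for every complex linear $\Theta$ with }\Theta^Tg\,\Theta=\mathrm{Id}.
\end{equation}

\subsection{Subsolutions}
We recall from \cite{CNS} that $\Gamma+\overline{\Gamma_n}\subset\Gamma\subset\{\sum\lambda_i>0\}$. By (2), the set $\{f\in I,\ |\lambda|\le t\}$ is compact in $\Gamma$, which is why $\mu(t)>0$. Put $\Gamma^c=\{f>c\}$. In \cite{FZ,Sz}, $\underline u$ is called a $\mathcal C$-subsolution if $(\lambda(A_{\underline u})+\Gamma_n)\cap\partial\Gamma^{\psi}$ is bounded at each point.

\begin{lem}\label{lemsub}
If $\psi$ is continuous, every $\mathcal C$-subsolution is a $(\delta,R)$-subsolution for some $\delta,R$.
\end{lem}

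\begin{proof}
Fix a point and put $\nu=\lambda(A_{\underline u})$. For large $t$, the convex set $\{\nu+x:x\in\Gamma_n,\ \sum x_i>t\}$ misses $\partial\Gamma^\psi$. By (3) it meets $\Gamma^\psi$, so it is contained in $\Gamma^\psi$. Hence $\nu+t\mathbf e_i\in\overline{\Gamma^\psi}\subset\Gamma$, and $f(\nu+(t+1)\mathbf e_i)>\psi$. This inequality persists at nearby points after a small multiple of $\one$ is subtracted from $\nu$. Now use the compactness of $M$ and the monotonicity of $f$.
\end{proof}

Until the end of Section \ref{sec5} we absorb $\underline u$ into $\beta_\dag$. Thus $\underline u=0$ and $\sup_Mu=0$. The next lemma is a form of \cite[Proposition 6 and Lemma 9]{Sz}.

\begin{lem}\label{lemalg}
There is $\tau=\tau(f,I)>0$ with the following property. At a point where $g=\mathrm{Id}$, let $G$ be the derivative of $\mathbb F$ at $\chi+D^2u$. Then
\[
\cF\ge\tau,\qquad \langle G,D^2u\rangle\le-\delta\cF+Rf_{\min}.
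\]
\end{lem}

\begin{proof}
The function $t\mapsto f(t\lambda)$ is concave and bounded below as $t\to\infty$, so $\sum f_i\lambda_i\ge0$. Choose $t_0$ with $f(t_0\one)>\max I$. Concavity gives $t_0\cF\ge\sum f_i(t_0-\lambda_i)\ge f(t_0\one)-\max I$.

Order the eigenvalues $\lambda$ of $A_u$ and $\nu$ of $A_0$ decreasingly. Then $f_1\le\dots\le f_n$, and so $\langle G,\chi\rangle\ge\sum f_i\nu_i$. By concavity again,
\[
\sum_if_i(\nu_i-\delta-\lambda_i)+Rf_1\ge f(\nu-\delta\one+R\mathbf e_1)-f(\lambda)\ge0 .
\]
Since $\langle G,D^2u\rangle=\sum f_i\lambda_i-\langle G,\chi\rangle$, the second inequality follows.
\end{proof}

\subsection{Divided Differences}
For a smooth function $U$ of one variable, $U[s,s']$ and $U[s,s',s'']$ denote its divided differences. They are smooth in the nodes, and they are averages of $U'$ and of $U''/2$ respectively. On the set $s_2<s_0<s_1$ put
\[
a=s_1-s_0,\qquad b=s_0-s_2,\qquad r=a+b,
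\]
\[
\cT=\partial_0+\partial_1+\partial_2,\qquad
\cD=\sum_i\partial_i^2+2\sum_{i\ne j}\frac{\partial_i}{s_i-s_j}.
\]
The operator $\cD$ is the radial part of the Laplacian on Hermitian $3\times3$ matrices (cf.\ \cite{Dy}).

\begin{lem}\label{lemdyson}
\textup{(i)} We have $(\cD-\cT^2)\,U[s_2,s_0,s_1]=0$.

\textup{(ii)} Let $W\in C^2(0,\infty)$, with $s^{5/4}W'(s)$ nonnegative and nondecreasing, and put $w=W(a)+W(b)+W(r)$. With sums over $s=a,b,r$,
\[
\cD w\ge\sum\frac{W'(s)}s,\qquad \sum_i(\partial_iw)^2\le4\sum W'(s)^2 .
\]
\end{lem}

\begin{proof}
The Vandermonde determinant $\Delta=\det(1,s_i,s_i^2)$ is harmonic, so $\cD\Psi=\Delta^{-1}\sum\partial_i^2(\Delta\Psi)$. Since $\Delta\cdot U[s_2,s_0,s_1]=\det(1,s_i,U(s_i))$, both $\cD$ and $\cT^2$ send the divided difference of $U$ to that of $U''$. This proves (i).

For (ii), direct computation gives
\[
\tfrac12\cD w=\sum\Big(W''+\frac{2W'}s\Big)+\frac{W'(r)-W'(b)}a+\frac{W'(r)-W'(a)}b+\frac{W'(a)+W'(b)}r .
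\]
The hypothesis gives $W''\ge-5W'/(4s)$ and $W'(r)\ge(b/r)^{5/4}W'(b)\ge(1-\frac{5a}{4r})W'(b)$, and likewise with $a$ and $b$ exchanged. Hence
\[
\tfrac12\cD w\ge\frac34\sum\frac{W'}s-\frac{W'(a)+W'(b)}{4r}\ge\frac12\sum\frac{W'}{s}.
\]
The second inequality is immediate.
\end{proof}

We apply the lemma to positive superpositions of dilates of
\[
h(s)=\int_0^st^{-1/2}(1+t)^{-3/4}\,\mathrm dt .
\]
The function $s^{5/4}h'$ is increasing, and
\begin{equation}\label{hprop}
0\le h\le6,\qquad |sh'|\le1,\qquad |(s\partial_s)^2h|\le1,\qquad sh'(s)\ge\tfrac12\min\{s,1\}^{1/2}\ \text{ for }s\le2 .
\end{equation}

\section{Zero Order Estimate}\label{sec3}

We follow \cite[Proposition 10]{Sz} and \cite[Section 3]{FZ}, in order to record how the bound depends on $\psi$.

\begin{thm}\label{thm0}
If $u$ solves \eqref{eq} and $0$ is a $(\delta,R)$-subsolution, then $\sup_M|u|\le C$, where $C$ depends on $\psi$ only through $\delta$ and $R$.
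\end{thm}

\begin{proof}
Since $\tr A_u>0$, we have $-g^{\bar ji}u_{i\bar j}\le C$ in each chart. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives $\|u\|_{L^q(B_2)}\le C(1+\inf_{B_1}(-u))$ for some $q>0$. If two of the sets $\pi^{-1}(B_1)$ meet, their intersection projects to an open set in each chart. An $L^q$ bound in one chart therefore bounds $\inf_{B_1}(-u)$ in the other. As $M$ is connected and $\sup u=0$, we get $\|u\|_{L^q(B_2)}\le C$ in all charts.

Translate a chart so that a minimum point of $u$ is the origin, and put $\tilde u=u+\epsilon|z|^2$ on the unit ball. Let $\mathcal P$ be the set where $|D\tilde u|\le\epsilon/2$ and the tangent plane of $\tilde u$ lies below its graph. The version of the Alexandroff--Bakelman--Pucci estimate in \cite[Proposition 11]{Sz} states that $\int_{\mathcal P}\det D^2\tilde u\ge c\,\epsilon^{2n}$.

On $\mathcal P$ we have $D^2\tilde u\ge0$. For $\epsilon$ small this gives $\lambda_i\ge\nu_i-\delta$, with $\lambda$ and $\nu$ as in Lemma \ref{lemalg}. If $\lambda_1>\nu_1-\delta+R$, then $f(\lambda)>\psi$, which is false. So the trace of $D^2\tilde u$, and hence its determinant, is bounded on $\mathcal P$. Therefore $|\mathcal P|\ge c$. Since $u\le\inf u+\epsilon/2$ on $\mathcal P$, the $L^q$ bound gives $\inf u\ge-C$.
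\end{proof}

\section{Second Order Estimate}\label{sec4}

Let $\varpi>0$ be nondecreasing on $(0,1]$, with $\varpi(s)/s^2$ nonincreasing. We say that $\psi$ \emph{has modulus $\varpi$} if, in every chart and for every $s\in(0,1]$, there is $\psi_s\in C^2(B_3)$ with
\begin{equation}\label{modulus}
|\psi-\psi_s|\le\varpi(s),\qquad |D^2\psi_s|\le\varpi(s)/s^2\qquad\text{on }B_3 .
\end{equation}
Mollification with an even kernel shows that a bound for $\|\psi\|_\gamma$ gives a modulus $Ls^\gamma$. It also shows that a constant multiple of any concave modulus of continuity is a modulus in this sense. Put
\[
\ell(t)=\sup\big(\{0\}\cup\{s\in(0,1]:\varpi(s)>ts^2\}\big).
\]

\begin{thm}\label{thm2}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$, $\displaystyle\int_0^{\ell(\epsilon t)}\varpi(s)\frac{\mathrm ds}s=o\big(t\mu(t)\big)$ as $t\to\infty$.
\item[(b)] $(E_p)$ holds for some $1\le p<\infty$, and $\varpi(s)=Ls^{\gamma_p}$.
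\end{enumerate}
If $u$ is a smooth basic solution of \eqref{eq}, $0$ is a $(\delta,R)$-subsolution, and $\psi$ has modulus $\varpi$, then
\[
\sup_M|\nabla^2u|\le C\big(1+\sup_M|\nabla u|^2\big),
\]
where $C$ depends on $\psi$ only through $I,\delta,R$ and $\varpi$.
\end{thm}

Since $\mu>0$, condition (a) holds for any given $f$ if $\varpi(s)/s^2$ tends to infinity slowly enough as $s\to0$.

Suppose that the theorem fails. Then there is a sequence of solutions $u$, with the same $I,\delta,R,\varpi$, such that
\[
\sup|\nabla^2u|/P^2\to\infty,\qquad P:=1+\sup|Du| ,
\]
the last supremum being over all charts. We omit the index of the sequence, and $o(\cdot)$ refers to the limit along it. All statements are meant for sufficiently large indices.

By Theorem \ref{thm0}, the values of $u$ lie in the interior of a fixed compact interval $I_0$. On $I_0$ we use the function
\[
\varphi(t)=-D_1e^{-D_2t},\qquad \varphi'>0,\qquad\varphi''=-D_2\varphi',
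\]
with constants $D_1,D_2$ to be chosen. The letter $K$ denotes constants independent of the index and of $\varphi$. The letters $C$ and $c$, and the constants in $O(\cdot)$, may depend on $\varphi$ but not on the index. Define
\[
H=\max_M\,e^{-\varphi(u)}\lambda_{\max}(\nabla^2u),\qquad \bar m=He^{\varphi(u)} .
\]
Since $\tr A_u>0$, we have $\tr\nabla^2u\ge-KP$. It follows that
\begin{equation}\label{sizes}
H\to\infty,\qquad P^2=o(H),\qquad |D^2u|+|\lambda(A_u)|\le K\bar m\le KH .
\end{equation}

We shall use weights on $I_0\times[0,\infty)$ of the form
\begin{equation}\label{Wform}
W(t,s)=\frac{h(s\sqrt H)}{\max_{I_0}\varphi'}+W_*(t,s).
\end{equation}
Here $W_*$ is continuous, it is smooth for $s>0$, and each $W_*(t,\cdot)$ is a superposition of dilates of $h$ with respect to a finite nonnegative measure. We require that
\begin{equation}\label{Wbound}
|\partial_t^i(s\partial_s)^jW|\le K_1\varphi'(t)^{i-1},\qquad i+j\le2 .
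\end{equation}

\begin{prop}\label{key}
There is a constant $K_0$, independent of $K_1$ and $\varphi$, with the following property. For every $K_1\ge1$ one can choose $D_1,D_2$ so that $\varphi'\ge D_2$ on $I_0$ and so that, for any sequence of weights satisfying \eqref{Wform} and \eqref{Wbound}, there are a point $z$ and a number $b\in(0,1)$ with
\begin{equation}\label{keyineq}
\varphi'(u)\,\bar m\,b^2+f_{\min}\,\bar m\,b\,W_s(u,b)\le K_0\varpi(b),\qquad |\lambda(A_u)|\le K_0\bar m\qquad\text{at }z .
\end{equation}
\end{prop}

\begin{proof}
The constant $D_2$ will be fixed in Step 4. The constant $D_1$ is chosen after it, and we require from the start that $\varphi'\ge\max\{D_2,8K_1\}$ on $I_0$. In particular $W\le\frac18$ and $sW_s\le\frac18$. Put
\[
w(t,a,b)=W(t,a)+W(t,b)+W(t,a+b)\in[0,\tfrac38].
\]

\smallskip
\noindent\textbf{Step 1: the test function.}
Translate a chart so that the maximum defining $H$ is attained at the origin. Write $|v|_z$ for the length of $v$ in the metric $g(z)$, and consider the compact set
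\[
\mathcal K=\big\{(z,v,y,a,b):\ |z|\le1,\ |v|_z=1,\ |y|\le2P,\ 0\le a,b\le H^{-1/2}\big\}.
\]
To a point of $\mathcal K$ we attach
\[
\mathbf c(s)=z+sv+s^2y,\qquad U=u\circ\mathbf c,\qquad z_+=\mathbf c(a),\qquad z_-=\mathbf c(-b),\qquad r=a+b,
\]
\[
\kappa=U[-b,a],\qquad S=2U[-b,0,a]+\kappa^2 .
\]
Let $T$ be the maximum over $\mathcal K$ of
\begin{equation}\label{ratio}
(S-|y|^2)\exp\big(-\varphi(u(z))-|z|^2+w(u(z),a,b)\big),
\end{equation}
and put $m(z,a,b)=T\exp\big(\varphi(u(z))+|z|^2-w(u(z),a,b)\big)$.

Taking $z=y=0$, $a=b=0$ and a top eigenvector $v$ of $\nabla^2u(0)$ gives $T\ge(1-o(1))H$. On the other hand, for $-b\le s\le a$ the quantities $\mathbf c(s)-z$, $\mathbf c'(s)-v$ and $U(s)-U(0)$ are $o(1)$, and $U''=\nabla^2u(\mathbf c',\mathbf c')+O(P^2)$. Also $\kappa=O(P)$. Hence $S\le(1+o(1))\bar m(z)$ on $\mathcal K$.

From now on $(z,v,y,a,b)$ is a maximum point of \eqref{ratio}, where $S-|y|^2=m$. The two bounds just proved give $|z|^2\le\frac38+o(1)$ and
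\begin{equation}\label{mm}
\tfrac12\bar m\le m\le2\bar m .
\end{equation}
We check that the other inequalities defining $\mathcal K$ are also strict.

The function $S$ is smooth in $a$ and $b$, while the first term of \eqref{Wform} grows like $\sqrt s$ at $s=0$ and $W_*$ is nondecreasing in $s$. Hence $a,b>0$. Since $U[-b,0,a]=(U[0,a]-U[-b,0])/r=O(P/r)$, we get from \eqref{mm} that
\begin{equation}\label{rsmall}
r\le CP/H,\qquad\text{and so}\qquad r^2H=o(1),\quad rP=o(1).
\end{equation}
Finally, write $Du_\pm=Du(z_\pm)$. Then
\[
D_yS=\frac{2(aDu_++bDu_-)}r+\frac{2\kappa(a^2Du_+-b^2Du_-)}r
\]
has length at most $(2+o(1))P$, and this excludes $|y|=2P$.

We now remove the constraint on $v$. Put $\rho=|v|_z$. Replacing $(v,y,a,b)$ by $(v/\rho,y/\rho^2,a\rho,b\rho)$ reparametrizes the parabola and divides $S$ by $\rho^2$. Therefore
\[
\Phi:=S-\Lambda,\qquad \Lambda:=\frac{|y|^2}{\rho^2}+\rho^2m(z,a\rho,b\rho),
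\]
has an unconstrained local maximum, equal to $0$, at our point. Let $Q=-D^2\Phi\ge0$ be the quadratic form there, in all the variables $(z,v,y,a,b)$. Replacing $(v,a,b)$ by $(-v,b,a)$ if necessary, we may assume that $b\le a$.

\smallskip
\noindent\textbf{Step 2: a unitary variation.}
After a complex linear change of coordinates of bounded distortion, $g(z)=\mathrm{Id}$. The terms $|y|^2$ and $|z|^2$ in $\Lambda$ become other quadratic forms with bounded coefficients, and only this boundedness is used below.

Let $G$ be the derivative of $\mathbb F$ at $(\chi+D^2u)(z)$, with orthonormal eigenvectors $\bx_i$ and eigenvalues $G_i$. For a linear map or a covector $X$ put
\[
\|X\|^2=\sum_iG_i|X\bx_i|^2 .
\]
Vectors are identified with covectors. Note that $\|\mathrm{Id}\|^2=\cF$ and $\|X'X\|\le|X'|\,\|X\|$, where $|X'|$ is the operator norm. Set
\[
\cN^2=\cF+\|Du(z)\|^2\ge\tau,\qquad Y=P\|v\| .
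\]
The symbol $\cE$ will denote any nonnegative quantity bounded by $CY^2+o(1)\cN^2$. By \eqref{sizes}, $P^2(\cN+Y)^2=H\cE$.

Let $\varphi'$ be evaluated at $u(z)$, and put $\zeta=-\frac12\varphi'Du(z)$. With $(\cdot,\cdot)$ the Hermitian product of $\C^n$, define
\[
B_1\bx=(\bx,\zeta)v,\qquad B_2\bx=(\bx,v)\zeta,\qquad B=B_1-B_2 .
\]
Then $B$ is skew-Hermitian and $|B|\le CP$. Since $G$ commutes with $J$,
\begin{equation}\label{Bnorm}
\|B_1\|^2=2\|\zeta\|^2,\qquad \|B_2\|^2=2|\zeta|^2\|v\|^2\le CY^2 .
\end{equation}
For $-b\le s\le a$ put
\[
\Theta(s)=g(\mathbf c(s))^{-1/2}e^{sB}.
\]
This is a frame as in \eqref{frame} at the point $\mathbf c(s)$, and $\Theta(0)=\mathrm{Id}$. Since $|\mathbf c'|\le K$ and $|\mathbf c''|\le KP$, we have
\begin{equation}\label{Theta}
\|\Theta\|\le C\cN,\qquad\|\Theta'\|\le C(\cN+Y),\qquad\|\Theta''\|\le CP(\cN+Y),\qquad |\Theta'(0)-B|\le K .
\end{equation}
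Let $\mathrm{Id}+sV+s^2\widetilde V$ be the quadratic polynomial that agrees with $\Theta$ at $s=-b,0,a$. Thus $\widetilde V=\Theta[-b,0,a]$ and $V=\Theta[0,a]-a\widetilde V$, so that $\|V-\Theta'(0)\|\le a\sup\|\Theta''\|$. By \eqref{rsmall}--\eqref{Theta},
\begin{equation}\label{V}
\|V\|\le C(\cN+Y),\qquad \|\widetilde V\|\le CP(\cN+Y),\qquad |V|\le CP,\qquad|\widetilde V|\le CP^2,
\end{equation}
\begin{equation}\label{Z}
Z:=\sqrt\cF+\|V-B_1\|\quad\text{satisfies}\quad Z^2\le K\cF+\cE .
\end{equation}

For $\bx\in\R^{2n}$ consider the direction
\[
\widehat\bx=(\bx,V\bx,\widetilde V\bx,0,0)
\]
in the variables $(z,v,y,a,b)$. For fixed $a,b$, the points $z_+,z,z_-$ are linear functions of $(z,v,y)$. In the direction $\widehat\bx$ they move with velocities $\Theta(a)\bx$, $\bx$ and $\Theta(-b)\bx$. For a function $\Psi$ of $(z,v,y,a,b)$, let $\dot\Psi$ be the covector $\bx\mapsto D\Psi(\widehat\bx)$, and let
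\[
\cL\Psi=\sum_iG_i\,D^2\Psi(\widehat\bx_i,\widehat\bx_i).
\]
The form $\bx\mapsto Q(\widehat\bx)$ is nonnegative, and $|v|=1$. Hence
\begin{equation}\label{trace}
-\cL\Phi=\sum_iG_iQ(\widehat\bx_i)\ge\tfrac12f_{\min}\,Q(\widehat v).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the term $S$.}
Put $\theta_+=\frac br(1+\kappa a)$ and $\theta_-=\frac ar(1-\kappa b)$. These numbers are positive by \eqref{rsmall}, and their sum is $1$. For a function $q$ on $[-b,a]$ define
\[
\Pi[q]=2q[-b,0,a]+2\kappa\,q[-b,a]=\frac2{ab}\big(\theta_+q(a)+\theta_-q(-b)-q(0)\big).
\]
Let $q_u(s)=\langle G,\Theta^TD^2u(\mathbf c(s))\Theta\rangle$ and $q_\chi(s)=\langle G,\Theta^T\chi(\mathbf c(s))\Theta\rangle$. Then
\begin{equation}\label{LS0}
\cL S=\Pi[q_u]+2\|\dot\kappa\|^2 .
\end{equation}
By \eqref{frame} and the concavity of $\mathbb F$,
\[
(q_u+q_\chi)(s)-(q_u+q_\chi)(0)\ge\psi(\mathbf c(s))-\psi(z).
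\]
Since $\theta_\pm>0$, it follows that $\Pi[q_u]\ge\Pi[\psi\circ\mathbf c]-\Pi[q_\chi]$. By \eqref{Theta},
\[
|\Pi[q_\chi]|\le\sup|q_\chi''|+CP\sup|q_\chi'|\le CP(\cN+Y)^2=H\cE .
\]

To estimate the term containing $\psi$, use \eqref{modulus} with $s=b$. The function $\psi-\psi_b$ contributes at most $4\varpi(b)/(ab)\le4\varpi(b)/b^2$. The function $\psi_b$ contributes at most $K\varpi(b)/b^2+CP\sup|D\psi_b|$. As $|\psi_b|\le K$, interpolation gives $|D\psi_b|^2\le K(1+\varpi(b)/b^2)$. By Young's inequality,
\begin{equation}\label{Piq}
\Pi[q_u]\ge-K\varpi(b)/b^2-H\cE .
\end{equation}

We estimate $\dot\kappa$ by means of the equations $D_z\Phi=0$ and $D_v\Phi=0$. Put
\[
\pi_0=\theta_+Du_++\theta_-Du_-,\qquad \mathbf d=(Du_+-Du_-)/r .
\]
The first equation is $\frac2{ab}(\pi_0-Du(z))=D_z\Lambda$. The right side is the sum of a multiple $O(H)Du(z)$ and a vector of length $O(H)$. Since $abH=o(1)$, we obtain $\|\pi_0\|\le C\cN$.

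The function $\Lambda$ depends on $v$ only through $\rho$, so $D_v\Lambda=2\tilde mv$, where
\[
\tilde m=m\big(1-\tfrac12(a\partial_a+b\partial_b)w\big)-|y|^2\ge m/2 .
\]
The second equation is therefore $\mathbf d+\kappa(aDu_++bDu_-)/r=\tilde mv$. Here $(aDu_++bDu_-)/r=\pi_0+O(r)\mathbf d$, with a scalar factor $O(r)$. Hence $(1+o(1))\mathbf d=\tilde mv-\kappa\pi_0$, and
\[
\|\mathbf d\|\ge\tfrac14m\|v\|-CP\cN .
\]
Now
\[
\dot\kappa(\bx)=\mathbf d\cdot\bx+\frac{Du_+\cdot(\Theta(a)-\mathrm{Id})\bx-Du_-\cdot(\Theta(-b)-\mathrm{Id})\bx}{r},
\]
so $\|\dot\kappa-\mathbf d\|\le CP(\cN+Y)$. Thus $\|\dot\kappa\|^2\ge cH^2\|v\|^2-H\cE$. With \eqref{LS0} and \eqref{Piq}, this gives
\begin{equation}\label{LS}
\cL S\ge cH^2\|v\|^2-K\varpi(b)/b^2-H\cE .
\end{equation}
The constant $K$ here does not depend on $K_1$.

\smallskip
\noindent\textbf{Step 4: the term $\Lambda$.}
In this step only, $K$ may depend on $K_1$. By \eqref{V},
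\[
|\cL(|y|^2/\rho^2)|\le C\|\widetilde V\|^2+CP^2(\|V\|^2+\cF)=H\cE .
\]
The other term of $\Lambda$ is $Te^\Psi$, where
\[
\Psi=\log\rho^2+\varphi(u(z))+|z|^2-\omega,\qquad \omega:=w(u(z),a\rho,b\rho),
\]
and $\cL(Te^\Psi)=m(\cL\Psi+\|\dot\Psi\|^2)$.

Put $X=\varphi'\|Du(z)\|$, so that $\|B_1\|^2=X^2/2$ by \eqref{Bnorm}. Let $\iota$ be the covector $(\rho^2)^{\textstyle\cdot}$. We have $\iota(\bx)=2v\cdot V\bx+(D_\bx g)(v,v)$ and $v\cdot B_1\bx=\zeta\cdot\bx$. Hence
\begin{equation}\label{iota}
\|\iota+\varphi'Du(z)\|\le KZ .
\end{equation}
Also $|\cL\rho^2-2\|V\|^2|\le K(\sqrt\cF\|V\|+\cF)$. Thus both $\cL\rho^2$ and $\|\iota\|^2$ differ from $X^2$ by at most $K(XZ+Z^2)$. The leading terms cancel in $\cL\log\rho^2=\cL\rho^2-\|\iota\|^2$, and we get
\begin{equation}\label{cancel}
|\cL\log\rho^2|\le K(XZ+Z^2).
\end{equation}

For fixed $a,b$, we regard $\omega$ as a function of $t=u(z)$ and $\log\rho$. By \eqref{Wbound}, its derivatives of total order at most two, with $i$ derivatives in $t$, are bounded by $3K_1(\varphi')^{i-1}$. The chain rule, \eqref{iota} and \eqref{cancel} give
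\[
\|\dot\omega\|\le K\frac{X+Z}{\varphi'},\qquad
|\cL\omega-w_t\langle G,D^2u\rangle|\le K\frac{X^2+Z^2}{\varphi'} .
\]
In particular $\|\dot\Psi\|\le KZ+KX/\varphi'$, by \eqref{iota}. Since $\varphi''\|Du\|^2=-D_2X^2/\varphi'$, we obtain
\[
\cL\Psi+\|\dot\Psi\|^2\le(\varphi'-w_t)\langle G,D^2u\rangle-\frac{D_2-K}{\varphi'}X^2+K(XZ+Z^2).
\]
We have $|w_t|\le\varphi'/2$ and $f_{\min}\le2\|v\|^2$. By Lemma \ref{lemalg}, the first term on the right is at most $-\frac\delta2\varphi'\cF+\cE$. By \eqref{Z} and Young's inequality,
\[
KXZ\le\frac\delta8\varphi'\cF+\frac{K'X^2}{\varphi'}+\cE,
\]
where $K'$ is independent of $\varphi$. Fix $D_2=K+K'+1$. Then fix $D_1$ so large that the earlier requirement on $\varphi'$ holds and $KZ^2\le\frac\delta8\varphi'\cF+\cE$. Since $X^2/\varphi'=\varphi'\|Du\|^2$ and $\delta\le1$, we conclude that
\begin{equation}\label{LLambda}
\cL\Lambda\le-\frac\delta4m\varphi'\cN^2+H\cE .
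\end{equation}

Recall that $H\cE\le CHP^2\|v\|^2+o(H)\cN^2$. The first part is absorbed by $cH^2\|v\|^2$ in \eqref{LS}, because $P^2=o(H)$. The second is absorbed by the negative term in \eqref{LLambda}. As $\cN^2\ge\tau$, we arrive at
\begin{equation}\label{LPhi}
\cL\Phi\ge\frac{\delta\tau}8m\varphi'-K\frac{\varpi(b)}{b^2},
\end{equation}
where $K$ is the constant in \eqref{LS}.

\smallskip
\noindent\textbf{Step 5: sliding along the parabola.}
It remains to bound $Q(\widehat v)$ from below. Keep $\mathbf c$ fixed. For $(s_2,s_0,s_1)$ near $(-b,0,a)$, let
\[
\Phi_0=\Phi\big(\mathbf c(s_0),\mathbf c'(s_0),y,s_1-s_0,s_0-s_2\big)=2U[s_2,s_0,s_1]+U[s_2,s_1]^2-\Lambda_0 ,
\]
where $\Lambda_0$ is the corresponding restriction of $\Lambda$. This function has a local maximum at $(-b,0,a)$, so $\cD\Phi_0\le0$ there. Since $D\Phi=0$, the vector $\mathbf t=(v,2y,0,0,0)$ satisfies
\[
Q(\mathbf t)=-\cT^2\Phi_0\ge(\cD-\cT^2)\Phi_0 .
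\]

By Lemma \ref{lemdyson}(i), the first term of $\Phi_0$ contributes nothing. For the second, we have $\partial_1\kappa,\partial_2\kappa=O(H)$ and $\partial_1\partial_2\kappa=(\partial_1\kappa-\partial_2\kappa)/r=O(H/r)$. Hence
\[
(\cD-\cT^2)\kappa^2=O(H^2+PH/b)=O(PH/b),
\]
where we used \eqref{rsmall}.

For the third term, use $(s,a,b)$ as coordinates, with $s=s_0$. Then $\cT=\partial_s$ and
\[
\cD-\cT^2=\cD_0+2\partial_s(\partial_b-\partial_a)+2\Big(\frac1b-\frac1a\Big)\partial_s,
\]
where $\cD_0$ is the action of $\cD$ on functions of $(a,b)$ alone. Along the parabola, $u$ and $\rho$ have derivatives $O(P)$. By \eqref{Wbound} it follows that $\partial_s\Lambda_0=O(PH)$, and that $\partial_s\partial_a\Lambda_0$ and $\partial_s\partial_b\Lambda_0$ are $O(PH/b)$. By Lemma \ref{lemdyson}(ii) and the bound $sW_s\le\frac18$,
\[
-\cD_0\Lambda_0=m\Big(\cD w-\sum_i(\partial_iw)^2\Big)\ge\frac m2\,\frac{W_s(u(z),b)}b .
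\]
Therefore
\begin{equation}\label{Qt}
Q(\mathbf t)\ge\frac m2\,\frac{W_s(u(z),b)}b-C\frac{PH}b .
\end{equation}

Next we compare $\mathbf t$ with $\widehat v$. In a direction $(0,v',y',0,0)$ the points $z_\pm$ move with velocities $av'+a^2y'$ and $-bv'+b^2y'$, while $z$ is fixed. Using $|D^2u|\le KH$ and $r^2H=o(1)$, we find that
\[
Q(0,v',y',0,0)\le C(H|v'|^2+|y'|^2).
\]
By \eqref{V} and \eqref{rsmall}, $Q(\widehat v-\mathbf t)\le CHP^2\le CPH/b$. As $Q\ge0$, we have $Q(\widehat v)\ge\frac12Q(\mathbf t)-Q(\widehat v-\mathbf t)$. Finally, the first term of \eqref{Wform} and \eqref{hprop} give $W_s(u(z),b)\ge c\sqrt H$. Since $P=o(\sqrt H)$, all the errors $CPH/b$ are absorbed, and
\begin{equation}\label{Qv}
Q(\widehat v)\ge\frac m8\,\frac{W_s(u(z),b)}b .
\end{equation}

Combining \eqref{trace}, \eqref{LPhi} and \eqref{Qv}, we get
\[
\frac{\delta\tau}8m\varphi'+\frac1{16}f_{\min}\,m\,\frac{W_s(u(z),b)}b\le K\frac{\varpi(b)}{b^2}.
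\]
Together with \eqref{sizes} and \eqref{mm}, this proves \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In each case we choose $W_*$ so that \eqref{keyineq} is impossible.

\textbf{Case (a).} Take $K_1=7$ and fix $\varphi$ by Proposition \ref{key}. Put $\Lambda_*=K_0H$. Then $f_{\min}\ge\mu(\Lambda_*)$ at the point given by the proposition, and $\bar m\ge c\Lambda_*$ everywhere. Choose $\epsilon>0$ such that $\varphi'\bar m\ge2K_0\epsilon\Lambda_*$, and put
\[
\ell=\ell(\epsilon\Lambda_*),\qquad
W_*(s)=\frac{C_1}{\Lambda_*\mu(\Lambda_*)}\int_0^\ell\varpi(x)\,h(s/x)\frac{\mathrm dx}x ,
\]
where $C_1$ is a constant. By (a) and \eqref{hprop}, $(s\partial_s)^jW_*=o(1)$ uniformly for $j\le2$. So \eqref{Wbound} holds, whatever the value of $C_1$.

If $b>\ell$, then $\varpi(b)\le\epsilon\Lambda_*b^2$, and the first term in \eqref{keyineq} is at least $2K_0\varpi(b)$. If $b\le\ell$, restrict the integral to $[b/2,b]$, where $\varpi\ge\varpi(b)/4$. By \eqref{hprop},
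\[
f_{\min}\,\bar m\,b\,W_*'(b)\ge c\,C_1\varpi(b).
\]
For $C_1$ large this also contradicts \eqref{keyineq}.

\textbf{Case (b).} Write $\gamma=\gamma_p\in[1,2)$, so that $\gamma/(2-\gamma)=p$. Here we let the weight depend on $t$. Put
\[
\ell_*(t)=\Big(\frac{2K_0L}{\varphi'(t)He^{\varphi(t)}}\Big)^{1/(2-\gamma)},\qquad
W_*(t,s)=\frac{K_2}{\varphi'(t)}\,h\Big(\frac s{\ell_*(t)}\Big).
\]
If $\varphi'\ge D_2$, then $|\partial_t^i\log\ell_*|\le(\varphi')^i/(2-\gamma)$ and $|\partial_t^i(1/\varphi')|\le(\varphi')^{i-1}$ for $i=1,2$. Hence \eqref{Wbound} holds with a constant $K_1$ depending only on $K_2$ and $\gamma$. We fix $K_2$ below, independently of $\varphi$. This determines $K_1$, and then $\varphi$.

Evaluate $\ell_*$ at $t=u(z)$. If $b\ge\ell_*$, the first term in \eqref{keyineq} is at least $2K_0Lb^\gamma$, a contradiction. If $b<\ell_*$, then
\[
b\,\partial_sW_*\ge\frac{K_2}{2\varphi'}\Big(\frac b{\ell_*}\Big)^{1/2}\ge\frac{K_2}{2\varphi'}\,\ell_*^{-\gamma}b^\gamma
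=\frac{K_2}{2\varphi'}\Big(\frac{\varphi'\bar m}{2K_0L}\Big)^pb^\gamma .
\]
By $(E_p)$ we have $f_{\min}\bar m\ge K^{-1}\bar m^{-p}$. Since $p\ge1$ and $\varphi'\ge1$, the second term in \eqref{keyineq} is at least
\[
K^{-1}K_2(\varphi')^{p-1}b^\gamma\ge K^{-1}K_2\,b^\gamma ,
\]
with $K$ independent of $K_1$, $K_2$ and $\varphi$. Taking $K_2>KK_0L$ contradicts \eqref{keyineq}.
\end{proof}

\section{First Order Estimate}\label{sec5}

The gradient bound follows from the blow-up argument of Dinew and Ko{\l}odziej \cite{DK}, as adapted in \cite{Sz,FZ}. It uses only the range of $\psi$. A continuous function on $\C^n$ is a \emph{$\Gamma$-solution} if the complex Hessian of every $C^2$ function touching it from above has eigenvalues in $\overline\Gamma$, and that of every $C^2$ function touching it from below has eigenvalues outside $\Gamma$. Sz\'ekelyhidi \cite[Theorem 20]{Sz} proved that a bounded Lipschitz $\Gamma$-solution is constant.

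\begin{thm}\label{thm1}
Under the hypotheses of Theorem \ref{thm2}, $\|u\|_{C^2(M)}\le C$, with the same dependence on $\psi$.
\end{thm}

\begin{proof}
By Theorems \ref{thm0} and \ref{thm2}, it is enough to bound the gradient. Suppose that $P_j=\sup|\nabla u_j|\to\infty$, the supremum being attained at $z_j$. Make a complex linear change of coordinates so that $g(z_j)=\mathrm{Id}$, and put $\hat u_j(z)=u_j(z_j+z/P_j)$. These functions are uniformly bounded in $C^2$ on balls exhausting $\C^n$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a bounded Lipschitz function $\hat u$ with $|D\hat u(0)|=1$. Locally uniformly,
\[
P_j^{-2}\lambda(A_{u_j})=\lambda\big((D^2\hat u_j)^J\big)+o(1).
\]

Let $q$ touch $\hat u$ at $z_0$. We may assume that the contact is strict. If $q$ touches from above, then $D^2\hat u_j\le D^2q$ at points tending to $z_0$, and so $\lambda((D^2q)^J(z_0))\in\overline\Gamma$. Suppose that $q$ touches from below and $\lambda((D^2q)^J(z_0))\in\Gamma$. Then there is a fixed $\lambda_0\in\Gamma$ such that $\lambda(A_{u_j})\ge P_j^2\lambda_0$ componentwise at some point, for all large $j$. By (3), this gives $f(\lambda(A_{u_j}))>\max I$, which is false. Thus $\hat u$ is a nonconstant bounded Lipschitz $\Gamma$-solution, a contradiction.
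\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that Theorem \ref{thm2} applies. If $1\le p<\infty$, we are in case (b). If $\gamma=2$, then $\ell(t)=0$ for large $t$, and (a) holds. If $p<1$ and $\gamma_p<\gamma<2$, the integral in (a) is $O(t^{-\gamma/(2-\gamma)})=o(t^{-p})$, while $t\mu(t)\ge ct^{-p}$. If $p=0$ and $\varpi$ is a Dini modulus, the integral tends to $0$, while $t\mu(t)\ge c$. In all cases Theorem \ref{thm1} gives $\|u\|_{C^2}\le C$.

The rest is standard (cf.\ \cite{TWWY,Chu}). The matrices in \eqref{frame} lie in a fixed compact subset of the domain of $\mathbb F$. The infimum of the tangent planes of $\mathbb F$ over this set is a concave operator that agrees with $\mathbb F$ there. It is uniformly elliptic, because $\tr S^J=\tr S$. Take $\Theta=g^{-1/2}$ in \eqref{frame}. The Evans--Krylov--Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CaC} bounds $u$ in $C^{2,\alpha'}$ for some $\alpha'>0$.

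Suppose that $\alpha'<\alpha$, and let $L_0$ be the constant coefficient linearization of the equation at a point $z_0$. By Taylor's formula,
\[
|L_0u(z)-L_0u(z_0)|\le C|z-z_0|^{\alpha''},\qquad\alpha''=\min\{2\alpha',\alpha\}.
\]
The pointwise Schauder estimate for $L_0$, applied at every $z_0$, bounds $u$ in $C^{2,\alpha''}$. After finitely many steps we reach the exponent $\alpha$.
\end{proof}

\section{Applications}\label{sec6}

Put $\mathbf T(\lambda)_i=\frac1{n-1}\sum_{j\ne i}\lambda_j$. The functions
\[
\log\sigma_k\ \text{ on }\Gamma_k,\qquad \log\sigma_k\circ\mathbf T\ \text{ on }\mathbf T^{-1}(\Gamma_k),\qquad \log(\sigma_k/\sigma_l)\ \text{ on }\Gamma_k
\]
satisfy (1) and (3), with $\sup_{\partial\Gamma}f=-\infty$ and $\sup_\Gamma f=\infty$; see \cite{CNS,Sp,Sz}.

\begin{lem}\label{lemE}
The first two functions satisfy $(E_0)$. The third, with $1\le l<k$, satisfies $(E_1)$.
\end{lem}

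\begin{proof}
Let $\lambda\in\Gamma_k$, and let $\lambda'\in\Gamma_{k-1}$ be obtained by omitting $\lambda_i$. For $1\le j\le k$ put
\[
q_j=\frac{\sigma_j(\lambda')}{\sigma_{j-1}(\lambda')},\qquad t_j=\frac{\sigma_j(\lambda)}{\sigma_{j-1}(\lambda')}=\lambda_i+q_j,
\]
so that $\partial_i\log\sigma_j=1/t_j$. Newton's inequalities give $q_j\le(1-\frac1n)q_{j-1}$ for $2\le j\le k$, and $q_1,\dots,q_{k-1}$ are positive. Hence $0<t_k\le\dots\le t_1=\sigma_1(\lambda)$. This gives the known bound $\partial_i\log\sigma_k\ge1/\sigma_1$ (cf.\ \cite[Lemma 2.1]{JLZ}). The same bound follows for $\log\sigma_k\circ\mathbf T$, because $\sigma_1\circ\mathbf T=\sigma_1$. For the quotient,
\[
f_i=\frac{q_l-q_k}{t_kt_l}\ge\frac{q_l}{n\sigma_1^2},\qquad
e^f=\frac{t_k}{t_l}\,q_l\cdots q_{k-1}\le q_l^{\,k-l}.
\]
The second inequality bounds $q_l$ from below when $f\in I$.
\end{proof}

\begin{prop}\label{exist}
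Let $f$ be one of the three functions above, up to an additive constant. Let $\gamma\le1$ and $\alpha$ be as in Theorem \ref{main}. Let $\psi$ be basic with $\|\psi\|_\gamma<\infty$. Suppose that $\lambda(A_0)\in\Gamma$, that $F(A_0)\le\psi$, and that $0$ is a $(\delta,R)$-subsolution. Then $F(A_u)=\psi+b$ has a unique solution $(u,b)$ with $u\in C^{2,\alpha}$ basic, $\lambda(A_u)\in\Gamma$ and $\sup u=0$.
\end{prop}

\begin{proof}
First let $\psi$ be smooth, and consider
\[
F(A_{u_t})=\psi_t+b_t,\qquad\psi_t=(1-t)F(A_0)+t\psi,\qquad 0\le t\le1 .
\]
At $t=0$ a solution is $(0,0)$. Evaluating the equation at the maximum and minimum of $u_t$ gives $-\sup(\psi-F(A_0))\le b_t\le0$. So $\psi_t+b_t\le\psi$, and $0$ remains a $(\delta,R)$-subsolution. Solutions of class $C^{2,\alpha}$ are smooth by elliptic regularity in the charts. Theorem \ref{main} therefore shows that the set of solvable $t$ is closed.

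For openness, let the coefficients of the linearized operator act on the horizontal part of the Riemannian Hessian, and add $\xi^2$. This extends it to an elliptic operator $\tilde L$ on $M$ that has no zero order term and commutes with the Reeb flow. By the maximum principle and the Fredholm alternative, $(v,b)\mapsto\tilde Lv-b$ is an isomorphism from $\{v\in C^{2,\alpha}:\int v=0\}\times\R$ onto $C^\alpha$. By uniqueness, $v$ is basic whenever the image is. The implicit function theorem now gives openness.

For general $\psi$, apply the heat semigroup of $M$ and add small constants. This gives smooth basic functions $\psi_j\ge\psi$ that converge uniformly to $\psi$, with $\|\psi_j\|_\gamma$ bounded. For large $j$, the function $0$ is a $(\delta/2,R)$-subsolution for $\psi_j$. By Theorem \ref{main}, a subsequence of the corresponding solutions converges in $C^2$ to a solution of class $C^{2,\alpha}$. Its eigenvalues lie in a compact subset of $\Gamma$.

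If $(u,b)$ and $(u',b')$ are two solutions, evaluation at the extrema of $u-u'$ gives $b=b'$. The strong maximum principle then gives $u=u'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For the first form, take $f=\log\sigma_k-\log\binom nk$ and $\beta_\dag=\omega_h$. For the second, compose this $f$ with $\mathbf T$ and take $\beta_\dag=(\tr_{\omega_\dag}\omega_h)\omega_\dag-(n-1)\omega_h$. In both cases $f(\lambda+t\mathbf e_i)\to\infty$ as $t\to\infty$, so $0$ is a $(\delta,R)$-subsolution for any bounded $\psi$ and suitable $\delta,R$. Adding a constant to $\psi$, we may assume that $F(A_0)\le\psi$. Now apply Lemma \ref{lemE} and Proposition \ref{exist} with $\gamma=\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Take $f=\log\big(\binom nl\sigma_k/\binom nk\sigma_l\big)$ and $\beta_\dag=\omega_h$. The first hypothesis says that $F(A_0)\le\psi$. After diagonalizing $\omega_h$, the second says that $\lim_{t\to\infty}f(\lambda(A_0)+t\mathbf e_i)>\psi$ for all $i$. By compactness, $0$ is a $(\delta,R)$-subsolution. Apply Lemma \ref{lemE} and Proposition \ref{exist} with $\gamma=1$.
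\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $f=-\sum\lambda_i^{-p}$, conditions (1), (3) and $(E_p)$ are clear. For the quotients we use Lemma \ref{lemE}. In both cases
\[
f(\lambda_1,\lambda_2,1,\dots,1)=\Xi(\lambda_1^{-p},\lambda_2),
\]
where $\Xi$ is smooth on $[0,\infty)\times(0,\infty)$ and $\Xi(0,\cdot)$ is strictly increasing. Moreover
\[
f_\infty:=\lim_{t\to\infty}f(t,1,\dots,1)=\Xi(0,1)<\sup_\Gamma f .
\]

Let $E$ be a square torus of complex dimension one. Choose its size so that the flat form $\sqrt{-1}\sum\mathrm dz_i\wedge\mathrm d\bar z_i$ on $E^n$ is the transverse K\"ahler form of a Boothby--Wang circle bundle $M$ (see \cite{BG}). Basic functions on $M$ are functions on $E^n$, and $A_u=\mathrm{Id}+(u_{i\bar j})$.

Choose a smooth function $u_0(z_2)$ such that $1+(u_0)_{2\bar2}$ is positive and equals $\frac12$ near $z_2=0$. Choose an integer $N$ with $\gamma':=\gamma_p-2/N>\gamma$. For $0<t\le1$ put
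\[
\varrho=(t^2+|z_1|^2+|z_2|^{2N})^{1/2},\qquad u_t=u_0+\epsilon\,\vartheta(z_1,z_2)\,\varrho^{\gamma_p},\qquad\psi_t=F(A_{u_t}).
\]
Here $\vartheta$ is a cutoff function equal to $1$ on a small ball $\Omega$ about the origin, on which $1+(u_0)_{2\bar2}=\frac12$. The constant $\epsilon>0$ is small and independent of $t$.

Away from $\{z_1=z_2=0\}$, the functions $u_t$ are smooth uniformly in $t$. Outside $\Omega$, their eigenvalues are $O(\epsilon)$-close to those of $A_{u_0}$, which are $(1+(u_0)_{2\bar2},1,\dots,1)$. So for small $\epsilon$ they lie in a compact subset of $\Gamma_n$, and $\psi_t\le f_\infty-c$ there.

On $\Omega$, say that a family of functions $q$ has \emph{order} $e$ if $|D^jq|\le C\varrho^{e-j}$ for $j\le2$, uniformly in $t$. Orders add under multiplication. The functions $z_1$, $z_2$ and $\varrho$ have orders $1$, $1/N$ and $1$. In the variables $(z_1,z_2^N)$, the complex Hessian of $\varrho^{\gamma_p}$ has order $\gamma_p-2$, and it is comparable to $\varrho^{\gamma_p-2}\,\mathrm{Id}$. Hence the nontrivial $2\times2$ block $(a_{ij})$ of $A_{u_t}$ is at least $\operatorname{diag}(1,\frac12)$, and
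\begin{itemize}
\item $a_{11}$ has order $\gamma_p-2$ and is comparable to $\varrho^{\gamma_p-2}$;
\item $a_{12}$ has order $\gamma_p-1-1/N$;
\item $a_{22}-\frac12$ has order $\gamma'$, and $a_{22}\le\frac34$ if $\epsilon$ is small.
\end{itemize}
The eigenvalues of the block are
\[
\lambda_2=a_{22}-\frac{2|a_{12}|^2}{a_{11}-a_{22}+\sqrt{(a_{11}-a_{22})^2+4|a_{12}|^2}}\in\big[\tfrac12,\tfrac34\big],\qquad
\lambda_1=a_{11}+a_{22}-\lambda_2\ge1 .
\]
The denominator and $\lambda_1$ have order $\gamma_p-2$ and are comparable to $\varrho^{\gamma_p-2}$. So $\lambda_2-\frac12$ has order $\gamma'$, and $\lambda_1^{-p}$ has order $p(2-\gamma_p)=\gamma_p$. It follows that $\psi_t-\Xi(0,\frac12)$ has order $\gamma'$.

This bounds $\|\psi_t\|_{\gamma'}$ uniformly. Indeed, $\varrho$ is uniformly Lipschitz. If $\gamma'\le1$, we use the bound for $D\psi_t$ when $|x-x'|\le c\varrho(x)$, and the bound for $\psi_t-\Xi(0,\frac12)$ otherwise. If $\gamma'>1$, we apply the same argument to $D\psi_t$.

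On $\Omega$ we also have $\Xi(1,\frac12)\le\psi_t\le\Xi(0,\frac34)<f_\infty$. Thus $-C\le\psi_t\le f_\infty-c$ on all of $M$. This proves (i). It also proves (ii), because $f((1-\delta)\one+R\mathbf e_i)\to f_\infty$ as $\delta\to0$ and $R\to\infty$. Finally, $a_{11}\ge c\,t^{\gamma_p-2}$ at the origin, and (iii) follows on letting $t\to0$.
\end{proof}

\section{Transversely Hermitian Foliations}\label{sec7}

Let $M$ be a compact connected manifold with a transversely holomorphic foliation of complex codimension $n\ge2$, and let $\omega_\dag$ be a holonomy invariant transverse Hermitian metric. Equation \eqref{eq} and Definition \ref{defsub} make sense for basic functions on $M$. The estimates of \cite[Section 7]{FZ} are stated for oriented $M$ and taut foliations. Neither hypothesis is needed for the following result.

\begin{thm}\label{foliated}
Theorems \ref{main} and \ref{thm2} hold for every such foliation, and in particular on every compact connected Hermitian manifold. Corollaries \ref{corA} and \ref{corB} hold on compact connected Hermitian manifolds, with the factor $\eta$ omitted.
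\end{thm}

\begin{proof}
A finite foliated atlas provides charts as in Section \ref{charts}. Sections \ref{sec2}--\ref{sec5} use only these charts and the compactness and connectedness of $M$. They contain no integration by parts, and they never use $\mathrm d\omega_\dag=0$. This proves the first assertion, a Hermitian manifold being foliated by its points. In that case the linearized operator is itself elliptic, and the proofs of Proposition \ref{exist} and of the corollaries apply without extending it.
\end{proof}

The examples of Theorem \ref{sharp} are defined on flat tori. The exponent $\gamma_p$ is therefore optimal for K\"ahler manifolds as well.

\begin{thebibliography}{99}

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{CaC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

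\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{ChC} X. Chen and J. Cheng, \emph{Gradient estimate for complex Monge--Amp\`ere equation with continuous right hand side}, arXiv:2201.13330.

\bibitem{CH} X. Chen and W. He, \emph{The complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Math. Ann. 354 (2012).

\bibitem{Chu} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{CHZ} J. Chu, L. Huang and J. Zhang, \emph{Fully non-linear elliptic equations on compact almost Hermitian manifolds}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{The Monge--Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019).

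\bibitem{DK} S. Dinew and S. Ko{\l}odziej, \emph{Liouville and Calabi--Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017).

\bibitem{Dy} F. J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. 3 (1962).

\bibitem{ElK} A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990).

\bibitem{FZ} K. Feng and T. Zheng, \emph{Transverse fully nonlinear equations on Sasakian manifolds and applications}, arXiv:1808.04120.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GS1} B. Guo and J. Song, \emph{Sup-slopes and sub-solutions for fully nonlinear elliptic equations}, arXiv:2405.03074.

\bibitem{GS2} B. Guo and J. Song, \emph{Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.

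\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010).

\bibitem{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{JLZ} X. Jin, J. Liu and X. Zhang, \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.

\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge--Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.

\bibitem{Sp} J. Spruck, \emph{Geometric aspects of the theory of fully nonlinear elliptic equations}, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2, 2005.

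\bibitem{Sun} W. Sun, \emph{On a class of fully nonlinear elliptic equations on closed Hermitian manifolds}, J. Geom. Anal. 26 (2016).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017).

\bibitem{Xu} Xu, \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on K\"ahler manifolds}, arXiv:2611.30954.

\end{thebibliography}

\end{document}
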